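\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\title{Two critical exponents for ODE type solutions\\ to nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study $\partial_tu=\Delta u^m+u^\alpha$ in $\R^N$, $1<\alpha<m$, with initial data $\lambda+\varphi>0$, where $\varphi\le0$ vanishes at infinity. The solution blows up at the same time $T$ as the solution $\zeta$ of $\zeta'=\zeta^\alpha$, $\zeta(0)=\lambda$. We find its asymptotic profile and the sharp threshold between total blow-up and blow-up only at space infinity. No symmetry or smallness is assumed. For localized $\varphi\not\equiv0$ there are two critical exponents,
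$$
\alpha_1=\frac{Nm+2}{N+2}<\alpha_2<m .
$$
If $\alpha\le\alpha_1$, then $u/\zeta\to1$. If $\alpha_1<\alpha<\alpha_2$, then $u/\zeta$ tends locally to a constant in $(0,1)$ that does not depend on the data. If $\alpha>\alpha_2$, then $u$ stays locally bounded and $u(x,T)\sim C|x|^{2/(m-\alpha)}$ at infinity, with a universal constant $C$. The exponent $\alpha_2$ is a nonlinear eigenvalue. The exponent $\alpha_1$ is also a Fujita exponent for positive perturbations of $\zeta$.
\end{abstract}

\section{Introduction}
We are concerned with the problem
\begin{equation}\tag{P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u^m+u^\alpha, & x\in\R^N,\ t>0,\\[3pt]
u(x,0)=\lambda+\varphi(x), & x\in\R^N,
\end{array}\right.
\end{equation}
where $N\ge1$, $\lambda>0$, $\varphi\in BC(\R^N)$ and $\inf\varphi>-\lambda$. Let $\zeta$ solve $\zeta'=\zeta^\alpha$, $\zeta(0)=\lambda$, on its maximal interval $[0,T)$. The solution $u$ is of \emph{ODE type} if it exists on $[0,T)$ and $u/\zeta\to1$ uniformly as $t\to T$. For $\alpha<1$ this always holds, by comparison with other solutions of the ODE. For $\alpha>1$ we have
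$$
T=\frac{\lambda^{1-\alpha}}{\alpha-1},\qquad \zeta(t)=[(\alpha-1)(T-t)]^{-\frac1{\alpha-1}},
$$
and different solutions of the ODE separate. Only diffusion can then keep $u$ close to $\zeta$. We determine when it does, and what happens when it does not.

Unless stated otherwise, $1<\alpha<m$. We write $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and
\begin{equation}\label{1.1}
\beta=\frac{m-\alpha}2,\quad \kappa=\frac{\alpha-1}{\beta},\quad
\ell(t)=\frac{\zeta(t)^\beta}{\sqrt\beta},\quad \sigma(t)=\frac m2\ell(t)^2,\quad
\alpha_1=\frac{Nm+2}{N+2}.
\end{equation}
Then $\sigma'=m\zeta^{m-1}$, so $\ell$ is the diffusion length on the background $\zeta$. It tends to infinity as $t\to T$. The numbers $\alpha-\alpha_1$ and $\kappa-N$ have the same sign. Our main hypothesis is
\begin{equation}\tag{H}
\varphi\le0,\qquad\varphi\not\equiv0,\qquad\lim_{|x|\to\infty}\varphi(x)=0 .
\end{equation}
Under (H) we have $u\le\zeta$ and $u(x,t)\to\zeta(t)$ as $|x|\to\infty$, so $u$ blows up exactly at time $T$. The blow-up is \emph{total} if $u(x,t)\to\infty$ for every $x$. It occurs \emph{only at space infinity} if $u$ is bounded on $K\times[0,T)$ for every compact set $K$.

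The closest earlier results are the following.
\begin{itemize}
\item[(a)] For $\alpha<1$ and $m>\alpha$, Eom and Ishige \cite{EI}, developing work of Ishige and Kobayashi \cite{IK}, expanded $(u-\zeta)/\zeta^\alpha$ in derivatives of $G(\cdot,\sigma(t))$ up to any order $K<N-\kappa$.
\item[(b)] For $\alpha>\max\{1,m\}$, solutions satisfying (H) blow up only at space infinity. See Lacey \cite{L}, Giga and Umeda \cite{GU}, Seki, Suzuki and Umeda \cite{SSU} and Seki \cite{S}.
\item[(c)] For $1<\alpha<m$, Ling and Shimoj\=o \cite{LS} reported examples of total blow-up under (H). See also Remark~\ref{R1}(i).
\end{itemize}
To our knowledge, no criterion deciding between the two kinds of blow-up was known for $1<\alpha<m$, even for compactly supported $\varphi$.

We measure the tail of $\varphi$ by
$$
A_-=\beta^{\frac\kappa2}\lambda^{-\alpha}\liminf_{|x|\to\infty}|x|^\kappa|\varphi(x)|,\qquad
A_+=\beta^{\frac\kappa2}\lambda^{-\alpha}\limsup_{|x|\to\infty}|x|^\kappa|\varphi(x)| .
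$$
A \emph{steady state} is a continuous distributional solution $\Theta:\R^N\to[0,1]$ of
\begin{equation}\label{1.2}
\Delta\Theta^m+y\cdot\nabla\Theta=f(\Theta),\qquad f(\theta):=\frac{\theta-\theta^\alpha}{\beta}.
\end{equation}
The first theorem identifies the asymptotic profile.

\begin{theorem}\label{T1}
Let $1<\alpha<m$ and $0\le A<\infty$.
\begin{itemize}
\item[\rm(i)] If $A>0$ or $\alpha>\alpha_1$, there is exactly one nonconstant steady state $\Theta_A$ such that $|y|^\kappa(1-\Theta_A(y))\to A$ as $|y|\to\infty$. It is radial and increasing in $|y|$. If $A=0$ and $\alpha\le\alpha_1$, there is none, and we set $\Theta_0\equiv1$.
\item[\rm(ii)] If {\rm(H)} holds and $A_-=A_+=A$, then
$$
\lim_{t\to T}\,\sup_{x\in\R^N}\left|\frac{u(x,t)}{\zeta(t)}-\Theta_A\Big(\frac{x}{\ell(t)}\Big)\right|=0 .
$$
In particular, $u$ is of ODE type if and only if $A=0$ and $\alpha\le\alpha_1$.
\end{itemize}
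\end{theorem}

The second theorem, our main result, determines the blow-up set. Put
\begin{equation}\label{1.3}
Q_*=\frac{\kappa}{2m\left(N+\frac2{m-1}\right)} .
\end{equation}

\begin{theorem}\label{T2}
Let $m>1$. There exist $\alpha_2=\alpha_2(N,m)\in(\alpha_1,m)$ and, for $1<\alpha<m$, numbers $A_*=A_*(N,m,\alpha)\in[0,\infty)$, with $A_*>0$ if and only if $\alpha<\alpha_2$, such that the following holds under {\rm(H)}.
\begin{itemize}
\item[\rm(i)] If $A_+<A_*$, the blow-up is total and has the ODE rate:
$$
\liminf_{t\to T}\,\inf_{x\in\R^N}\frac{u(x,t)}{\zeta(t)}\ge\Theta_{A_+}(0)>0 .
$$
\item[\rm(ii)] If $A_->A_*$ or $\alpha>\alpha_2$, blow-up occurs only at space infinity, and
$$
u(x,t)\le C(1+|x|)^{\frac2{m-\alpha}}\quad\mbox{in }\R^N\times[0,T).
$$
If moreover $A_-=A_+=A<\infty$, then $u(x,T):=\lim_{t\to T}u(x,t)$ satisfies
$$
\lim_{|x|\to\infty}|x|^{-\frac2{m-\alpha}}u(x,T)=C_A\in(0,\infty),
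$$
where $C_A$ depends only on $N$, $m$, $\alpha$ and $A$.
\item[\rm(iii)] If $\alpha\le\alpha_2$, then $\Theta_{A_*}(y)^{m-1}/|y|^2\to Q_*$ as $y\to0$. No other $\Theta_A$ has this property. In particular, $\alpha_2$ is the only exponent for which $\Theta_0$ has it.
\end{itemize}
\end{theorem}

The last two theorems describe the ODE type regime more precisely. The expansion in (a) remains valid for $1<\alpha<\alpha_1$, and a logarithm appears at $\alpha_1$.

\begin{theorem}\label{T3}
Let $\varphi$ have compact support.
\begin{itemize}
\item[\rm(i)] Let $1<\alpha<\alpha_1$. There is $\epsilon_*=\epsilon_*(N,m,\alpha)>0$ such that $u$ is of ODE type whenever $\varphi(x)\le\epsilon_*\lambda e^{-|x|^2/4\sigma(0)}$. In this case, for $0\le K<N-\kappa$, there are constants $M_\nu$ such that, for $1\le q\le\infty$,
$$
\bigg\|\frac{u(t)-\zeta(t)}{\zeta(t)^\alpha}-\sum_{|\nu|\le K}M_\nu\partial_x^\nu G(\sigma(t))\bigg\|_{L^q}
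=o\Big(\sigma(t)^{-\frac N2(1-\frac1q)-\frac K2}\Big)\quad\mbox{as }t\to T.
$$
\item[\rm(ii)] Let $\alpha=\alpha_1$ and assume {\rm(H)}. Then
$$
\lim_{t\to T}\,\sup_{x\in\R^N}\left|\,|\log(T-t)|\Big(1-\frac{u(x,t)}{\zeta(t)}\Big)-\frac{2^{1+\frac N2}}{\alpha}\,e^{-\frac{|x|^2}{4\sigma(t)}}\right|=0 .
$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
Let $\alpha_1\le\alpha<m$, $\varphi\ge0$ and $\varphi\not\equiv0$. Then $u$ blows up before $T$.
\end{theorem}

Thus a positive perturbation can leave the blow-up time unchanged exactly when $\alpha<\alpha_1$. For compactly supported $\varphi$ satisfying (H), the results read as follows.
\begin{center}
\begin{tabular}{lll}
range & $\lim_{t\to T}u(x,t)/\zeta(t)$ & blow-up\\ \hline
$1<\alpha\le\alpha_1$ & $1$ & total\\
$\alpha_1<\alpha<\alpha_2$ & $\Theta_0(0)\in(0,1)$ & total\\
$\alpha=\alpha_2$ & $0$ & see Remark~\ref{R1}(ii)\\
$\alpha_2<\alpha<m$ & $0$ & only at space infinity
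\end{tabular}
\end{center}

\begin{remark}\label{R1}
(i) The abstract of \cite{LS} states the existence of total blow-up for $1<\alpha<m$ with no further restriction. By Theorem~\ref{T2}(ii) a restriction is necessary: under (H), total blow-up is impossible for $\alpha_2<\alpha<m$. The case $\alpha=m$ is treated in Remark~\ref{R5}. Together with (b) and (ii) below, this shows that for $\alpha,m>1$ total blow-up occurs for some data satisfying (H) if and only if $\alpha\le\alpha_2$.

(ii) Consider the borderline case $\alpha\le\alpha_2$, $A_\pm=A_*$. Then $u/\zeta\to0$ locally uniformly. If $\lambda+\varphi$ lies above two different translates of $\lambda\Theta_{A_*}(\cdot/\ell(0))$, then comparison and Theorem~\ref{T2}(iii) give $u\ge c(T-t)^{-1/(m-1)}$. The blow-up is then total, but locally slower than that of $\zeta$. We do not determine the blow-up set for other borderline data, or when $\alpha\le\alpha_2$ and $A_-\le A_*\le A_+$ with $A_-<A_+$.
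\end{remark}

The proofs use the variables
\begin{equation}\label{1.4}
\theta(y,s)=\frac{u(\ell(t)y,t)}{\zeta(t)},\qquad s=\log\frac{\ell(t)}{\ell(0)}\in[0,\infty),
\end{equation}
in which the equation becomes
\begin{equation}\label{1.5}
\partial_s\theta=\Delta\theta^m+y\cdot\nabla\theta-f(\theta).
\end{equation}
Near $\theta=1$ this resembles the rescaled heat equation with absorption. The exponent $\alpha_1$ and the logarithm are analogous to those of Gmira and V\'eron \cite{GV}, and $\Theta_0$ is analogous to the very singular solution of Brezis, Peletier and Terman \cite{BPT}. Barriers and Hermite expansions are classical in that setting. Since the diffusion here is nonlinear, we prove uniqueness of the profile by comparing the radii of level sets.

The exponent $\alpha_2$ comes from the degeneracy at $\theta=0$. A profile can behave in three ways at the origin, and the profiles are monotone in both $A$ and $\alpha$. A similar link between behavior at the origin and blow-up sets was found by Iagar and S\'anchez \cite{IS} for self-similar solutions of an equation with a weighted source. Equation \eqref{1.2} itself is classical \cite[Chapter~IV]{SGKM}.

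Section~2 contains standard facts and barriers, and Section~3 studies radial steady states. Theorems~\ref{T1} and \ref{T2} are proved in Sections~4 and 5, and the other two in Section~6.

\section{Preliminaries}
We use the following facts on bounded nonnegative weak solutions of $\partial_tu=\Delta u^m+u^\alpha$ with $m,\alpha>1$. The first two transfer to \eqref{1.5}.
\begin{itemize}
\item[(F1)] The Cauchy problem has a unique solution for as long as it stays bounded, and bounded weak sub- and supersolutions obey the comparison principle \cite{ACP,SGKM}.
\item[(F2)] Solutions that are uniformly bounded in a cylinder are equicontinuous in smaller cylinders, up to the top \cite{D}. They are smooth where they are positive, with the usual interior estimates \cite{LSU}.
\item[(F3)] If $1<\alpha<m$, every nontrivial solution blows up in finite time \cite[Chapter~IV]{SGKM}.
\end{itemize}
The strong maximum principle applies near points where $\theta=1$. Hence a solution of \eqref{1.5} with $0\le\theta\le1$ and $\theta(\cdot,0)\not\equiv1$ satisfies $\theta<1$ for $s>0$.

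Let $g=G(\cdot,m/2)$ and $X=L^2(\R^N,g^{-1}dy)$, with norm $\|\cdot\|$. The operator
$$
L=m\Delta+y\cdot\nabla+N
$$
is self-adjoint in $X$. The functions $\partial^\nu g$ form an orthogonal basis, with $L\partial^\nu g=-|\nu|\partial^\nu g$ and $\|\partial^\nu g\|^2=\nu!\,m^{-|\nu|}$. Hence the norms $\|h\|_\pm:=\|(1-L)^{\pm1/2}h\|$ satisfy
\begin{equation}\label{2.1}
\|\partial_ih\|\le C\|h\|_+,\qquad\|\partial_ih\|_-\le C\|h\| .
\end{equation}

We need two other forms of \eqref{1.5}. The first is
\begin{equation}\label{2.2}
\partial_s\theta=\Delta\theta^m+{\rm div}\,(y(\theta-1))-F(\theta),\qquad F(\theta):=f(\theta)+N(\theta-1).
\end{equation}
Here $F$ is strictly concave, $F(1)=0$, $F'(0)>0$ and $F'(1)=N-\kappa$. For the second, put $\Psi=1-\theta^m$. Where $\theta>0$,
\begin{equation}\label{2.3}
\partial_s\Psi={\cal P}[\Psi]:=a\Delta\Psi+y\cdot\nabla\Psi+c\Psi,\qquad
a=m\theta^{m-1},\quad c=\frac{m(1-\theta^{\alpha-1})}{\beta(\theta^{-m}-1)} .
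\end{equation}
For bounded $\theta$ we have $|a-m|+|c-\kappa|\le C|\Psi|$. For $0<\theta\le1$ we have
\begin{equation}\label{2.4}
0<a\le m,\qquad 0<c\le\kappa,
\end{equation}
because $1-\theta^{\alpha-1}\le(\alpha-1)|\log\theta|$ and $m|\log\theta|\le\theta^{-m}-1$. Write $r=|y|$. For any coefficients satisfying \eqref{2.4}, direct computation gives
\begin{equation}\label{2.5}
a\Delta h+y\cdot\nabla h+ch<0\quad\mbox{for large }r
\end{equation}
if $h=r^{-b}$ with $b>\kappa$, or if $h=e^{-br^2}$ with $0<b<1/(2m)$.

An \emph{upper barrier} is a function $\Psi:\R^N\to[0,1]$ such that $(1-\Psi)^{1/m}$ is a stationary weak subsolution of \eqref{1.5}. A \emph{lower barrier} is defined in the same way with a supersolution. Set $\delta=\min\{1,\kappa\}$ and
$$
\Psi^+_{A,R}=\min\{1,\,mAr^{-\kappa}+(R/r)^{\kappa+\delta}\},\qquad
\Psi^-_{A,R}=\max\{0,\,mAr^{-\kappa}-(R/r)^{\kappa+\delta}\}.
$$

\begin{lemma}\label{L21}
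There are $R_0>0$ and $\epsilon_0\in(0,1)$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $R\ge R_0$ and $0\le mA\le\epsilon_0R^\kappa$, then $\Psi^+_{A,R}$ is an upper barrier and $\Psi^-_{A,R}$ is a lower barrier.
\item[\rm(ii)] If $\kappa>N$, there is a radial continuous function $\phi\ge0$, $\phi\not\equiv0$, supported in $\{r\le R_0\}$, such that $\epsilon\phi$ is a lower barrier for all small $\epsilon>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\rho=r/R$. Where $0<\Psi^\pm<1$ we have $\rho>1$ and
$$
y\cdot\nabla\Psi^\pm+\kappa\Psi^\pm=\mp\delta\rho^{-\kappa-\delta},\qquad|\Delta\Psi^\pm|\le CR^{-2}\rho^{-\kappa-2}.
$$
Also $(c-\kappa)\Psi^+\le0$ and $(c-\kappa)\Psi^-\ge-C\epsilon_0^2\rho^{-2\kappa}$. Hence ${\cal P}[\Psi^+]\le0$ and ${\cal P}[\Psi^-]\ge0$ on these sets if $R_0$ is large and $\epsilon_0$ is small. The constants $0$ and $1$ solve \eqref{1.5}, and the corners created by the minimum and the maximum have the required sign.

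(ii) The first Dirichlet eigenvalue $\mu$ of $N-L$ in a ball centered at $0$ tends to $N$ as the radius tends to infinity. Fix a ball with $\mu<\kappa$, let $\phi$ be the positive eigenfunction extended by zero, and enlarge $R_0$ if necessary. In this ball ${\cal P}[\epsilon\phi]\ge(\kappa-\mu-C\epsilon)\epsilon\phi\ge0$.
\end{proof}

\section{Preliminary estimates of steady states}
For a radial steady state $\Theta=\Theta(r)$ we write $\Phi=\Theta^m$ and $D=\Delta\Phi$. Integration of \eqref{1.2} shows that $\Phi\in C^1(0,\infty)$ and
\begin{equation}\label{3.1}
r^{N-1}\Phi'+r^N\Theta=\int_0^r\big(N\Theta+f(\Theta)\big)\rho^{N-1}\,d\rho .
\end{equation}

\begin{lemma}\label{L31}
Let $\Theta$ be a nonconstant radial steady state. Then, for $r>0$,
\begin{equation}\label{3.2}
0<\Theta<1,\qquad 0<\Phi'\le\frac{r\Theta}{N\beta}.
\end{equation}
Furthermore, if $D(r_0)<0$, then $D<0$ on $[r_0,\infty)$.
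\end{lemma}

\begin{proof}
The strong maximum principle gives $\Theta<1$. At a positive local maximum we would have $\Delta\Phi=f(\Theta)>0$. So the maximum of $\Theta$ over any ball is attained on the boundary, and $\Theta$ is nondecreasing. The upper bound for $\Phi'$ now follows from \eqref{3.1} and $f(\theta)\le\theta/\beta$.

Suppose that $\{\Theta=0\}=[0,r_1]$ with $r_1>0$. For $r$ slightly larger than $r_1$, the right side of \eqref{3.1} is at most $C(r-r_1)\Theta(r)<r^N\Theta(r)$. Then $\Phi'<0$, which is impossible. Hence $\Theta>0$ for $r>0$. At a zero $r>0$ of $\Phi'$ we would have $\Phi''=f(\Theta)>0$, again contradicting monotonicity. This proves \eqref{3.2}.

We have $D=f(\Theta)-r\Theta'$. At a zero $r>0$ of $D$,
$$
r\Theta'=f(\Theta),\qquad r\Theta''=-(N-1)\Theta'-(m-1)\Theta'f(\Theta)/\Theta,
$$
and therefore
\begin{equation}\label{3.3}
D'=\Theta'\left[N-2+\frac{m-(m+\alpha-1)\Theta^{\alpha-1}}{\beta}\right].
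\end{equation}
The bracket is strictly decreasing in $r$. Let $(r',r'')$ be a component of $\{D<0\}$. Then $r'>0$, because $r^{N-1}\Phi'$ is positive and tends to $0$ as $r\to0$. Since $D'(r')\le0$, the bracket is negative for $r>r'$. If $r''$ were finite, \eqref{3.3} would give $D'(r'')<0$, which is absurd.
\end{proof}

The next lemma is the key to Theorem~\ref{T1}.

\begin{lemma}\label{L32}
Let $A\ge0$, and let $\Theta_1\le\Theta_2$ be radial steady states with
$$
1-\Theta_i^m=mAr^{-\kappa}+O(r^{-\kappa-\delta})\quad\mbox{as }r\to\infty .
$$
If $\kappa>N$, assume also that $\Theta_2\not\equiv1$. Then $\Theta_1=\Theta_2$.
\end{lemma}

\begin{proof}
Let $d=\Theta_2-\Theta_1$ and $Z=\Phi_2-\Phi_1$. Then $0\le Z\le md$, $d=O(r^{-\kappa-\delta})$ and
\begin{equation}\label{3.4}
\Delta Z+{\rm div}\,(yd)=F(\Theta_2)-F(\Theta_1)\ge(N-\kappa)d .
\end{equation}
If $\kappa<N$, choose $b$ with $\max\{0,N-\kappa-\delta\}<b<N-\kappa$, and let $h=(n^2+r^2)^{-b/2}$. Since $dh$ is integrable, we may test \eqref{3.4} with $h$. This gives
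$$
(N-\kappa)\int dh\,dy\le(b+Cn^{-2})\int dh\,dy,
$$
so $d=0$ on taking $n$ large. If $\kappa=N$, then $d$ is integrable and $\int[F(\Theta_2)-F(\Theta_1)]\,dy=0$. In this case $F$ is strictly increasing on $[0,1]$, so $d=0$.

Now let $\kappa>N$. For $0<\theta<1$, let $r_i(\theta)\ge0$ be the radius of the ball $\{\Theta_i<\theta\}$. Then $r_1\ge r_2$. Since $1-\Theta_i$ is integrable, \eqref{2.2} gives $\int F(\Theta_i)\,dy=0$. By Fubini's theorem,
\begin{equation}\label{3.5}
\int_0^1F'(\theta)\,r_i(\theta)^N\,d\theta=0,\qquad i=1,2 .
\end{equation}

\emph{Step 1: $r_1/r_2\to1$ as $\theta\to1$.} This is clear if $A>0$. Let $A=0$ and $\Psi=1-\Theta_i^m$. By \eqref{2.5}, for $0<b<1/(2m)$ the quotient
$$
\Psi\big/\big(e^{-br^2}+\epsilon r^{-\kappa-\delta/2}\big)
$$
has no local maximum beyond a radius independent of $\epsilon>0$. It vanishes at infinity. Letting $\epsilon\to0$, we get $\Psi\le C_be^{-br^2}$. On the other hand, $F>0$ just below $1$. So for large $r$,
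$$
r^{N-1}\Phi_i'=r^N(1-\Theta_i)-\int_r^\infty F(\Theta_i)\rho^{N-1}\,d\rho\le r^N(1-\Theta_i),
$$
that is, $-\Psi'\le(1+o(1))r\Psi/m$. Hence $-\log\Psi\sim r^2/(2m)$ for both steady states, and the claim follows.

\emph{Step 2: $r_1/r_2$ is nonincreasing on $I=(\Theta_2(0),1)$.} Regard $p_i=r\Theta_i'$ and $k_i=r\Phi_i'=m\theta^{m-1}p_i$ as functions of $\theta\in I$. Then
\begin{equation}\label{3.6}
\frac{d\log r_i}{d\theta}=\frac1{p_i},\qquad
\frac{d(k_1-k_2)}{d\theta}=r_1^2\Big(\frac f{p_1}-1\Big)-r_2^2\Big(\frac f{p_2}-1\Big),
\end{equation}
and $f/p_i-1=D_i/p_i$. We must show that $p_1\ge p_2$.

Suppose that $(\theta',\theta'')$ is a component of $\{p_1<p_2\}$. On it $r_1/r_2\ge1$ is strictly increasing. By Step~1, $\theta''<1$, and $r_1>r_2$ at $\theta''$. Next, $k_1-k_2$ is negative on this interval and tends to $0$ at $\theta'$. Indeed, if $\theta'=\Theta_2(0)$, then $0<k_1<k_2\to0$ by \eqref{3.2}. So the derivative of $k_1-k_2$ is negative at some point of the interval. At that point
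$$
r_1^2\Big(\frac f{p_1}-1\Big)<r_2^2\Big(\frac f{p_2}-1\Big)<r_2^2\Big(\frac f{p_1}-1\Big),
$$
which forces $D_1<0$. By Lemma~\ref{L31}, $D_1<0$ at $\theta''$ as well. There $p_1=p_2$, and \eqref{3.6} gives
$$
\frac{d(k_1-k_2)}{d\theta}=(r_1^2-r_2^2)\frac{D_1}{p_1}<0 .
$$
This is impossible, since $k_1-k_2$ vanishes at $\theta''$ and is negative to its left.

\emph{Step 3.} The function $F'$ changes sign once, from positive to negative, at some $\theta_0\in(0,1)$. By \eqref{3.5}, $r_2(\theta_0)>0$. Let $\Lambda=(r_1(\theta_0)/r_2(\theta_0))^N$. By Step~2, $F'\,(r_1^N-\Lambda r_2^N)\ge0$ on $(0,1)$, and by \eqref{3.5} its integral vanishes. Hence $r_1^N=\Lambda r_2^N$, and Step~1 gives $\Lambda=1$.
\end{proof}

We turn to the behavior at the origin. Put $Q(r)=\Theta(r)^{m-1}/r^2$. We call $\Theta$ \emph{singular} if $Q(r)\to Q_*$ as $r\to0$, and \emph{flat} if $Q(r)\to0$.

\begin{lemma}\label{L33}
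A nonconstant radial steady state with $\Theta(0)=0$ is either singular or flat. For given $N$, $m$ and $\alpha$ there is at most one singular radial steady state.
\end{lemma}

\begin{proof}
Let $b=2m/(m-1)$, $\tau=\log r$ and $W(\tau)=r^{-b}\Phi=Q^{m/(m-1)}$. By \eqref{3.2}, $(\Theta^{m-1})'\le Cr$. Hence $W$ is bounded, and so is $W'=r^{1-b}\Phi'-bW$. Equation \eqref{1.2} becomes
\begin{equation}\label{3.7}
W''+c_1W'+(W^{1/m})'+c_2W-\frac{\kappa}{m-1}W^{1/m}=-\frac1\beta e^{\eta\tau}W^{\alpha/m},
\end{equation}
where $c_1=2b+N-2$, $c_2=b(b+N-2)$ and $\eta=(b-2)(\alpha-1)$ are positive. Multiplying by $W'$ and integrating, we find that $W'\in L^2(-\infty,0)$.

Thus, if $\tau_n\to-\infty$ and $W(\tau_n)\to\overline W$, then $W(\tau_n+\cdot)\to\overline W$ locally uniformly. Passing to the limit in \eqref{3.7} in the sense of distributions, we get $(m-1)c_2\overline W=\kappa\overline W^{1/m}$. So $\overline W=0$ or $\overline W=Q_*^{m/(m-1)}$. The set of limit values is connected, and the first assertion follows.

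For a singular steady state, $W''$ is bounded near $-\infty$, so $W'\to0$. The difference $Y$ of two such functions $W$ therefore solves
$$
Y''+\Big(c_1+\frac1{mQ_*}+o(1)\Big)Y'+\Big(\frac{m-1}{m}c_2+o(1)\Big)Y=0\quad\mbox{as }\tau\to-\infty .
$$
The limit equation is exponentially stable. Hence, for some $\omega>0$ and $\tau_0$,
$$
|(Y,Y')(\tau)|\le Ce^{-\omega(\tau-\tau')}|(Y,Y')(\tau')|,\qquad\tau'<\tau\le\tau_0 .
$$
Letting $\tau'\to-\infty$, we get $Y=0$ for $\tau\le\tau_0$. Uniqueness for \eqref{3.7} in $\{W>0\}$ gives $Y\equiv0$.
\end{proof}

\begin{lemma}\label{L34}
A nonconstant radial steady state is flat if and only if, for some $r_0>0$,
\begin{equation}\label{3.8}
2m\Big(N+\frac2{m-1}\Big)Q(r_0)+2<(2+\kappa)\big(1-\Theta(r_0)^{\alpha-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
A flat steady state satisfies \eqref{3.8} for small $r_0$. Conversely, assume \eqref{3.8} and put $Q_0=Q(r_0)$. Then $Q_0<Q_*$. Since $(m-1)/\beta=2+\kappa$, the function $P=\Theta^{m-1}$ satisfies
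$$
mP\Delta P+\frac m{m-1}|\nabla P|^2+y\cdot\nabla P=(2+\kappa)(1-\Theta^{\alpha-1})P
$$
where it is positive. Suppose that $P-Q_0r^2$ has a positive maximum in $\{r<r_0\}$. At that point the left side is at most
$$
2mNQ_0P+\Big(\frac{4m}{m-1}Q_0+2\Big)Q_0r^2\le\Big[2m\Big(N+\frac2{m-1}\Big)Q_0+2\Big]P .
$$
This contradicts \eqref{3.8}, because $\Theta\le\Theta(r_0)$ there. Hence $Q\le Q_0<Q_*$ on $(0,r_0]$, and Lemma~\ref{L33} applies.
\end{proof}

\section{Proof of Theorem~\ref{T1}}
\emph{Construction of $\Theta_A$.} Fix $A\ge0$. Take any upper barrier $\Psi^+_{A,R}$ and any lower barrier $\Psi^-_{A,R'}$ from Lemma~\ref{L21}. If $A=0$ and $\kappa>N$, replace the lower barrier by $\epsilon\phi$. In all cases the lower barrier lies below the upper one.

Solve \eqref{1.5} with the two corresponding initial data. By (F1), the solution starting from the upper barrier is nondecreasing in $s$, the other is nonincreasing, and the two stay ordered. By (F2) they converge to radial steady states $\Theta_1\le\Theta_2$. The convergence is uniform in $\R^N$, since the barriers control the tails. Lemma~\ref{L32} shows that $\Theta_1=\Theta_2$.

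The two barriers were chosen independently, so the common limit depends only on $A$. We call it $\Theta_A$. It satisfies
\begin{equation}\label{4.1}
\Psi^-_{A,R}\le1-\Theta_A^m\le\Psi^+_{A,R}\qquad\mbox{if }R\ge R_0,\ mA\le\epsilon_0R^\kappa .
\end{equation}
It is identically $1$ precisely when $A=0$ and $\kappa\le N$. Otherwise it is increasing in $r$, by Lemma~\ref{L31}.

\emph{Dependence on $A$.} Since $\Psi^+_{A,R}$ is nondecreasing in $A$, the function $\Theta_A$ is nonincreasing in $A$. Let $A_n\to A$. By \eqref{3.2} and \eqref{4.1}, every subsequence of $\Theta_{A_n}$ has a further subsequence converging uniformly to a steady state $\Theta$. This limit lies between a pair of the barriers used for $A$; when $A=0$ we use $\Theta_{A_n}\le\Theta_0$ here. Comparison gives $\Theta=\Theta_A$. Thus $A\mapsto\Theta_A$ is continuous in the uniform norm.

\emph{Convergence.} Let $\theta$ solve \eqref{1.5} with continuous data $0\le\theta_0\le1$, $\theta_0\not\equiv1$. Let $A_-$ and $A_+$ be the lower and upper limits of $|y|^\kappa(1-\theta_0)$ at infinity. For the function \eqref{1.4} these agree with the numbers defined in Section~1.

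If $A>A_+$, then $1-\theta_0^m\le\Psi^+_{A,R}$ for large $R$. If $0<A<A_-$, then $1-\theta_0^m\ge\Psi^-_{A,R}$ for large $R$. If $\kappa>N$, then $1-\theta(\cdot,1)^m\ge\epsilon\phi$ for small $\epsilon$, because $\theta(\cdot,1)<1$. By comparison and continuity in $A$ we obtain, for finite $A\ge0$,
\begin{equation}\label{4.2}
\theta(\cdot,s)\ge\Theta_A-o(1)\ \mbox{ if }A\ge A_+,\qquad
\theta(\cdot,s)\le\Theta_A+o(1)\ \mbox{ if }A\le A_-,
\end{equation}
uniformly as $s\to\infty$. This proves (ii). Applying \eqref{4.2} to a nonconstant steady state with tail constant $A$, we see that it equals $\Theta_A$. This completes the proof of (i). \qed

\section{Proof of Theorem~\ref{T2}}
\emph{Step 1: the threshold $A_*$.} For large $A$, choose $R$ with $mA=\epsilon_0R^\kappa$. The maximum of $\Psi^-_{A,R}$ is then a number $\epsilon_1>0$ independent of $A$, attained at a radius larger than $R$. By \eqref{4.1}, $\Theta_A^m\le1-\epsilon_1$ for $r\le R$.

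Hence, as $A\to\infty$, $\Theta_A$ decreases locally uniformly to a radial nondecreasing steady state $\Theta$ with $\Theta(\infty)<1$. By \eqref{3.1}, $\Phi'/r\to f(\Theta(\infty))/N$ as $r\to\infty$. Since $\Phi$ is bounded, $\Theta\equiv0$. So \eqref{3.8} holds with $r_0=1$ for large $A$, and $\Theta_A$ is flat. By continuity in $A$ we can define
$$
A_*=\min\{A\ge0:\ \Theta_A(0)=0\}.
$$
Assertion (i) follows from \eqref{4.2}.

If $A>A_*$, then $\Theta_A$ is flat. Otherwise it would be singular, by Lemma~\ref{L33}. Then $\Theta_{A_*}\ge\Theta_A$ would be a second singular steady state, which is impossible. By Lemma~\ref{L34}, flatness is an open condition on $A$. Therefore $\Theta_{A_*}$ is singular if $A_*>0$.

\emph{Step 2: the exponent $\alpha_2$.} Write $\Theta^{(\alpha)}$ for $\Theta_0$. For $0<\theta<1$, the quantity
$$
f(\theta)=\frac{2(\theta-\theta^\alpha)}{m-\alpha}
$$
is increasing in $\alpha$. Solve \eqref{1.5} for different $\alpha$ with the same datum $\theta_0$, where $1-\theta_0\not\equiv0$ has compact support. Comparison and \eqref{4.2} show that $\Theta^{(\alpha)}$ is nonincreasing in $\alpha$.

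It is also continuous in $\alpha$. Indeed, let $\alpha^n\to\alpha$, and fix $\alpha'<\alpha<\alpha''$ in $(1,m)$, with $\alpha'>\alpha_1$ if $\alpha>\alpha_1$. By \eqref{3.2} the sequence $\Theta^{(\alpha^n)}$ is precompact. Any limit is a steady state for $\alpha$ lying between $\Theta^{(\alpha'')}$ and $\Theta^{(\alpha')}$. So it has tail constant $0$, and it is nonconstant if $\alpha>\alpha_1$. By Theorem~\ref{T1}(i) it equals $\Theta^{(\alpha)}$.

Fix $\alpha'\in(\alpha_1,m)$. For $\alpha\ge\alpha'$ we have
$$
\Theta^{(\alpha)}(1)^{\alpha-1}\le\Theta^{(\alpha')}(1)^{\alpha'-1}<1,\qquad Q(1)\le1 .
$$
Since $\kappa\to\infty$ as $\alpha\to m$, condition \eqref{3.8} holds with $r_0=1$ for $\alpha$ near $m$. On the other hand, $\Theta^{(\alpha_1)}\equiv1$. Therefore
$$
\alpha_2:=\min\{\alpha:\ \Theta^{(\alpha)}(0)=0\}\in(\alpha_1,m),
$$
and $A_*>0$ if and only if $\alpha<\alpha_2$.

Flatness is also an open condition on $\alpha$, so $\Theta^{(\alpha_2)}$ is singular. By \eqref{1.3}, $Q_*$ is strictly increasing in $\alpha$. For $\alpha>\alpha_2$, monotonicity gives
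$$
\lim_{r\to0}\frac{\Theta^{(\alpha)}(r)^{m-1}}{r^2}\le Q_*(\alpha_2)<Q_*(\alpha),
$$
so $\Theta^{(\alpha)}$ is flat. Together with Step~1, this proves (iii).

\emph{Step 3: the bound in {\rm(ii)}.} By Steps~1 and 2 there is a finite $A\le A_-$ for which $\Theta_A$ is flat. The function $P=u^{m-1}$ solves
\begin{equation}\label{5.1}
\partial_tP=mP\Delta P+\frac m{m-1}|\nabla P|^2+(m-1)P^{1+\frac{\alpha-1}{m-1}} .
\end{equation}
For $B,\epsilon,\rho_0>0$ let
$$
\overline P=\frac{\rho^2}{\epsilon\rho^{-\kappa}+B(T-t)},\qquad\rho=(|x|^2+\rho_0^2)^{1/2}.
$$
Then $\partial_t\overline P=B\overline P^2/\rho^2$, and $|\nabla^j\overline P|\le C\overline P/\rho^j$ for $j=1,2$, with $C=C(N,\kappa)$. Suppose that
\begin{equation}\label{5.2}
\epsilon+B(T-t)\rho^\kappa\le1 .
\end{equation}
Then $\overline P\ge\rho^{2+\kappa}$. Since $\frac{\alpha-1}{m-1}=\frac{\kappa}{2+\kappa}$, the last term of \eqref{5.1}, evaluated at $\overline P$, is at most $(m-1)\overline P^2/\rho^2$. So we can fix $B=B(N,m,\alpha)$ such that $\overline P$ is a supersolution wherever \eqref{5.2} holds.

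By \eqref{1.1}, $T-t=c_3\ell^{-\kappa}$ and $\zeta^{m-1}=c_4\ell^{2+\kappa}$, with $c_3,c_4>0$ depending only on $m$ and $\alpha$. Since $\Theta_A$ is flat, we can choose $r_0>0$ such that
$$
Bc_3(2r_0)^\kappa\le\frac12,\qquad c_4\Theta_A(r_0)^{m-1}<\frac{r_0^2}{2Bc_3}.
$$
By \eqref{4.2} there is $t_0<T$ such that
$$
P\le\frac{r_0^2\,\ell(t)^{2+\kappa}}{2Bc_3}\quad\mbox{in }\Omega:=\{|x|\le r_0\ell(t),\ t_0\le t<T\}.
$$
Take $\rho_0=r_0\ell(t_0)$ and $\epsilon=Bc_3r_0^\kappa$. In $\Omega$ we have $\rho\le2r_0\ell(t)$, so \eqref{5.2} holds. On the parabolic boundary of $\Omega$ we have $\rho\ge r_0\ell(t)$, and hence
$$
\overline P\ge\frac{r_0^2\,\ell(t)^{2+\kappa}}{2Bc_3}\ge P .
$$
Comparison gives $P\le\overline P\le\rho^{2+\kappa}/\epsilon$ in $\Omega$. For $|x|\ge r_0\ell(t)$ we have $u\le\zeta\le C|x|^{1/\beta}$, and for $t\le t_0$ the solution is bounded. Therefore $u\le C(1+|x|)^{1/\beta}$ in $\R^N\times[0,T)$. By (F2), $u$ extends continuously to $t=T$.

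\emph{Step 4: the final profile.} Assume in addition that $A_\pm=A<\infty$. For $R\ge1$ the functions
\begin{equation}\label{5.3}
u_R(x,t):=R^{-\frac1\beta}u\big(Rx,\,T-R^{-\kappa}(T-t)\big)=\zeta(t)\,\theta\Big(\frac x{\ell(t)},\,s(t)+\log R\Big)
\end{equation}
solve the equation in (P). By Step~3 they are bounded by $C(1+|x|)^{1/\beta}$, so by (F2) they are locally equicontinuous in $\R^N\times(0,T]$. By Theorem~\ref{T1} they converge, for $t<T$, to $U=\zeta\,\Theta_A(x/\ell)$ as $R\to\infty$.

Hence $U$ extends continuously to $t=T$, and $u_R(\cdot,T)\to U(\cdot,T)$ uniformly on $\{|x|=1\}$. There $U(\cdot,T)$ is a constant $C_A$, which depends only on $N$, $m$, $\alpha$ and $A$. Finally, $U$ is a supersolution of the porous medium equation and $U(x,0)>0$ for $x\ne0$. Comparison with a small Barenblatt solution centered on the unit sphere shows that $C_A>0$. \qed

\begin{remark}\label{R5}
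If $\alpha=m>1$ and (H) holds, then blow-up occurs only at space infinity. To see this, put $\theta=u/\zeta$ and $s=\log(\zeta/\lambda)$, so that $\partial_s\theta=\Delta\theta^m+\theta^m-\theta$. As in Lemma~\ref{L21}(ii), a small multiple of the first Dirichlet eigenfunction of $-\Delta$ in a large ball is a lower barrier. The corresponding solution decreases to a radial stationary solution $\Theta<1$, which is nondecreasing as in Lemma~\ref{L31}.

The limit $\Theta(\infty)$ is $0$ or $1$. If it were $1$, then $\Psi=1-\Theta^m>0$ would satisfy $-\Delta\Psi\ge c\Psi$ with $c>0$ in arbitrarily large balls, which is impossible. Hence $\theta\to0$, that is, $(T-t)u^{m-1}\to0$, locally uniformly.

Given $x_0$, let $d=(|x-x_0|-1)_+$ and
$$
\overline P=\frac{\epsilon d^4}{T-t}+\frac{\epsilon}{2T-t_0-t}.
$$
For $|x-x_0|\le2$, the right side of \eqref{5.1} evaluated at $\overline P$ is at most
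$$
C\epsilon^2\Big[\frac{d^4}{(T-t)^2}+\frac1{(2T-t_0-t)^2}\Big]=C\epsilon\,\partial_t\overline P .
$$
Fix $\epsilon\le1/C$. Then choose $t_0$ so that $(T-t)u^{m-1}\le\epsilon/2$ in this ball for $t\ge t_0$. Comparison gives $u^{m-1}\le\epsilon/(T-t_0)$ for $|x-x_0|\le1$ and $t_0\le t<T$.
\end{remark}

\section{Proofs of Theorems~\ref{T3} and \ref{T4}}
Throughout this section $v=\theta-1$ and $\gamma=N-\kappa$.

\begin{proof}[Proof of Theorem~\ref{T3}]
In case (i) we have $\gamma>0$. Let $\theta^m=1+h$ with $h=\epsilon e^{-\gamma s/2}g$. Then
$$
a\Delta h+y\cdot\nabla h+ch\le(-\gamma+C\epsilon)h\le\partial_sh
$$
for small $\epsilon$, so this is a supersolution. If $\epsilon_*$ is small, the solution therefore exists for all $s$, and $v\le Ce^{-\gamma s/2}g$. In case (ii) we have $v\le0$.

In both cases, \eqref{4.2} applied to the datum $\min\{\theta(\cdot,0),1\}$ gives $\theta\ge1-o(1)$; if that datum is identically $1$, this is trivial. Thus $u$ is of ODE type, and
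$$
e(s):=\|v(s)\|_{L^\infty}\to0 .
$$

Fix $b\in(1/(4m),1/(2m))$. By \eqref{2.5}, $\min\{1,Ce^{-br^2}\}$ is an upper barrier for large $C$. Hence $|v|\le Ce^{-br^2}$. The equation is now uniformly parabolic. Interior estimates give similar Gaussian bounds for the derivatives of $v$, which justify the computations in $X$ below. Applied to the functions \eqref{5.3}, and to the linear equation satisfied by $u_R-\zeta$, they also give, for some $\eta\in(0,1)$, all $j$ and all $s\ge1$,
\begin{equation}\label{6.1}
\|v(s)\|_{C^j(\R^N)}\le C_j,\qquad\|v(s)\|_{C^\eta(\R^N)}\le C\sup_{s-1\le s'\le s}\|v(s')\|_{L^2}.
\end{equation}

By \eqref{2.2},
$$
\partial_sv=(L-\gamma)v+{\cal N},\qquad{\cal N}=\Delta q_1(v)+q_2(v),
$$
where $q_1$ and $q_2$ are smooth and vanish to second order at $0$. Let $\Pi_k$ be the orthogonal projection onto the span of $\{\partial^\nu g\}_{|\nu|\le k}$, with $\Pi_{-1}=0$. By \eqref{2.1} and integration by parts,
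\begin{equation}\label{6.2}
\|{\cal N}\|_-\le Ce(s)\|v\|_+,\qquad\|\Pi_k{\cal N}\|\le Ce(s)\|v\| .
\end{equation}
The function $w=(1-\Pi_k)v$ satisfies $\|w\|_+^2\ge(k+2)\|w\|^2$ and
$$
\frac12\frac d{ds}\|w\|^2\le-\|w\|_+^2+(1-\gamma)\|w\|^2+Ce(s)\big(\|w\|_++\|\Pi_kv\|\big)\|w\|_+ .
$$
Hence, for every $\epsilon>0$ and all large $s$,
\begin{equation}\label{6.3}
\frac12\frac d{ds}\|w\|^2\le-(\gamma+k+1-\epsilon)\|w\|^2+C_\epsilon\,e(s)^2\|\Pi_kv\|^2 .
\end{equation}

(i) By \eqref{6.3} with $k=-1$ and by \eqref{6.1}, both $\|v\|$ and $e(s)$ are $O(e^{-(\gamma-\epsilon)s})$ for every $\epsilon>0$. Now let $k$ be the integer part of $K$, and write $\Pi_kv=\sum c_\nu(s)\partial^\nu g$. By \eqref{6.2},
$$
c_\nu'=-(\gamma+|\nu|)c_\nu+O(e^{-2(\gamma-\epsilon)s}).
$$
Since $|\nu|\le K<\gamma$, we can integrate this relation and \eqref{6.3}. We obtain constants $m_\nu$ such that
$$
\Big\|v(s)-\sum_{|\nu|\le K}m_\nu e^{-(\gamma+|\nu|)s}\partial^\nu g\Big\|=O(e^{-(\gamma+K')s})
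\quad\mbox{for every }K'<\min\{k+1,\gamma\}.
$$
The same bound holds in $L^1$, since $X\subset L^1$. It holds in $L^\infty$ by interpolation between $L^2$ and $C^j$, with $j$ large. We may take $K'>K$. Finally,
$$
\frac{u-\zeta}{\zeta^\alpha}=\beta^{-\frac\kappa2}\ell^{-\kappa}v\Big(\frac x\ell,s\Big),\qquad
\partial_x^\nu G(x,\sigma)=\ell^{-N-|\nu|}(\partial^\nu g)\Big(\frac x\ell\Big),
$$
and (i) follows.

(ii) Here $\gamma=0$, and $\Pi_0v=\mu g$ with $\mu=\int v\,dy<0$. Since $F'(1)=0$ and $F''(1)=-\alpha N$, equation \eqref{2.2} gives
\begin{equation}\label{6.4}
\mu'=-\int F(\theta)\,dy=\Big(\frac{\alpha N}2+o(1)\Big)\int v^2\,dy .
\end{equation}
As $v\le0$, this implies $|\mu'|\le Ce(s)|\mu|$. By \eqref{6.3} with $k=0$, the quotient $z=\|w\|^2/\mu^2$ satisfies $z'\le-z+Ce(s)^2$ for large $s$. Hence $z\to0$, that is, $v/\mu\to g$ in $X$.

Since $\int g^2\,dy=(4\pi m)^{-N/2}$, \eqref{6.4} now gives $s\mu\to-2(4\pi m)^{N/2}/(\alpha N)$. Therefore
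$$
s\,v(y,s)\to-\frac{2^{1+\frac N2}}{\alpha N}\,e^{-\frac{|y|^2}{2m}}\quad\mbox{in }X .
$$
By \eqref{6.1}, $sv$ is bounded in $C^\eta(\R^N)$, so the convergence is uniform. Since $T-t=c_3\ell^{-N}$, we have $|\log(T-t)|\sim Ns$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Suppose that $u$ exists on $[0,T)$. After a translation we may replace $\varphi$ by a smaller nontrivial function which is nonnegative, radial, nonincreasing and compactly supported. Then $\theta\ge1$ exists for all $s$ and is radially nonincreasing.

We first show that $\theta$ is bounded. Let $u_1$ be a nontrivial solution whose initial datum takes values in $[0,1]$ and is supported in the unit ball. By (F3) it blows up at some time $T_1$. Fix $H$ with $H^{1-\alpha}T_1<1/(\alpha-1)$, and put $R=\sqrt\beta H^\beta$. For $t_0<T$ and $\mu=H\zeta(t_0)$, the solution
$$
\mu\,u_1\big(\mu^{-\beta}x,\mu^{\alpha-1}(t-t_0)\big)
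$$
blows up before $T$. So it cannot lie below $u$ at time $t_0$. It follows that $\theta\le H$ for $r\ge R$ and all $s$. Since $\alpha<m$, the function $[M(2R^2-r^2)]^{1/m}$ is a stationary supersolution of \eqref{1.5} in $\{r<R\}$ for large $M$. Hence $\theta$ is bounded.

The coefficients $a$ and $c$ in \eqref{2.3} are therefore bounded. For $b>\max\{N,\sup c\}$, the function $r^{-b}$ is a supersolution of the linear equation \eqref{2.3} for large $r$. Thus
$$
0\le v(y,s)\le C(1+|y|)^{-b}\quad\mbox{for all }s\ge0 .
$$
Since $F'(1)=N-\kappa\le0$, equation \eqref{2.2} gives, for some $c_0>0$,
$$
\frac d{ds}\int v\,dy=-\int F(\theta)\,dy\ge c_0\int v^2\,dy .
$$
In particular, $\int v\,dy$ stays above its positive initial value. By the uniform tail bound and the Cauchy--Schwarz inequality, $\int v^2\,dy$ is then bounded below by a positive constant. Hence $\int v\,dy\to\infty$, which contradicts the tail bound.
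\end{proof}

\end{document}
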